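\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Coefficient majorants in the polydisc algebra]{Coefficient majorants in the polydisc algebra below the Salem--Zygmund bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kislyakov proved in 1981 that every square summable family is dominated by the Taylor coefficients of a function in the disc or bidisc algebra. On a general polydisc $\DD^n$, random signs give such a majorant for families supported in $\{0,\dots,d\}^n$, with a loss of $(\log d)^{1/2}$ in the norm. We show that the exponent $1/2$ is not optimal in any dimension: it can be replaced by $\frac12-\frac1{2^n-2}$, up to a power of $\log\log d$. This gives a power saving in Kislyakov's multiplier inequality, and it gives continuous majorants under logarithmic weights for which no choice of phases can work. The majorant is obtained from a random polynomial by explicit nonlinear cut-offs, built one variable at a time, after a splitting of the data by the size of its marginals. Whether the loss can be removed in all dimensions is not decided here.
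\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

The polydisc algebra $A(\DD^n)$ consists of the continuous functions on $\TT^n$ with spectrum in $\ZZ_+^n$. Given a family $b=(b_k)_{k\in\ZZ_+^n}$, we call $F\in A(\DD^n)$ a \emph{majorant} of $b$ if
\begin{equation}\label{eq:maj}
|\wh F(k)|\ge |b_k|,\qquad k\in\ZZ_+^n .
\end{equation}
By Parseval's identity a majorant satisfies $\|F\|_\infty\ge\|b\|_2$, and the problem is how close to this bound one can come. We denote by $K_n(d)$ the least constant such that every $b$ supported in $\{0,\dots,d\}^n$ has a majorant with
\[
\|F\|_\infty\le K_n(d)\,\|b\|_2 .
\]

The first function to try is $f=\sum_k\pm b_kz^k$ with random signs. The Kahane--Salem--Zygmund inequality \cite[Ch.~6]{Kah} then gives
\begin{equation}\label{eq:KSZ}
K_n(d)\le C\sqrt{n\log d},\qquad d\ge2.
\end{equation}
No choice of phases can lower the exponent. Indeed, if $b$ is the indicator of the points $(2^t,\dots,2^t)$, $2^t\le d$, then Sidon's theorem shows that $|\wh F|=b$ forces $\|F\|_\infty\ge c\sqrt{\log d}\,\|b\|_2$.

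De Leeuw, Kahane and Katznelson \cite{dLKK} proved that there is no loss if $F$ is merely required to be continuous; see also Nazarov \cite{Naz}. Kislyakov \cite{Kis} obtained analytic majorants in one and two variables: $K_1(d)$ and $K_2(d)$ are bounded in $d$. We refer also to Bourgain \cite{Bou} for the bidisc. These proofs rest on the weak type $(1,1)$ of the Riesz projection in one variable, a property which the product of two such projections does not have. For arbitrary $n$, Kislyakov \cite[Theorem 6]{Kis} proved a dual form of \eqref{eq:KSZ}. If a family $\xi$ satisfies
\begin{equation}\label{eq:mult}
\sum_k|\xi_k\wh F(k)|\le\|F\|_\infty,\qquad F\in A(\DD^n),
\end{equation}
then its $\ell^2$ norm on $\{0,\dots,d\}^n$ is at most $C\sqrt{n\log(1+dn)}$. Defant, Masty\l o and P\'erez Hern\'andez \cite{DMP} refined and extended this inequality, with the same order in $d$. We know of no published improvement of this order for $n\ge3$.

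We prove that in every dimension $n\ge2$
\begin{equation}\label{eq:main}
K_n(d)\le C\,(\log d)^{\frac12-\delta_n}(\log\log d)^{C},\qquad \delta_n:=\frac1{2^n-2},
\end{equation}
for $d\ge16$, with $C=C(n)$. The same bound holds for the multipliers in \eqref{eq:mult}; see Theorem \ref{thm:main}. For infinite families we show in Theorem \ref{thm:weight} that a majorant exists as soon as
\[
\sum_k|b_k|^2\log^\alpha(2+|k|)<\infty\quad\text{for some }\alpha>1-2\delta_n,
\]
whereas \eqref{eq:KSZ} leads to the classical condition $\alpha>1$. These results settle the question whether the Salem--Zygmund order is the true one in some dimension. They fall short of the full extension of Kislyakov's theorem, which would be the boundedness of $K_n(d)$ in $d$ for every $n$.

In section \ref{sec:approx} we formulate an approximate version of the problem. We also show that the dyadic blocks of a random polynomial stay in a fixed ellipsoid at \emph{every} point of the torus. Section \ref{sec:explicit} contains the main construction. On this ellipsoid, conjugates of sums of blocks can be approximated by expressions that are analytic in more and more variables. This produces analytic cut-offs, provided that no dyadic layer carries too much of the mass of $b$. In section \ref{sec:general} we split general data into parts of this kind and parts that involve fewer variables, and we pass from approximate to exact majorants by iteration.

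\section{Approximate majorants}\label{sec:approx}

\subsection{The approximation problem}

Fix $n\ge2$. The letter $C$ denotes constants that depend only on $n$. Let $N=2^m$ with $m\ge2$. We write
\[
X\lesssim X'\quad\text{if}\quad X\le m^CX'.
\]
Until the end of section \ref{sec:split}, $b$ is a nonnegative family on $\{1,\dots,2^N-1\}^n$. A \emph{signing} of $b$ is a polynomial $f=\sum_k\eps_kb_kz^k$ with $\eps_k=\pm1$. A \emph{layer} in direction $j$ is a set $\{k:2^t\le k_j<2^{t+1}\}$, and its \emph{mass} is the sum of $b_k^2$ over it. For $S\subset\{1,\dots,n\}$ put
\[
X_S:=\{F\in L^\infty(\TT^n):\ \wh F(k)=0\text{ unless }k_j\ge1\text{ for all }j\in S\}.
\]
Most of the paper is devoted to the following statement, which is proved by induction on $r$.

\begin{proposition}\label{prop:approx}
Let $|S|=r\ge2$ and $g_r:=1/(2^{r-1}-1)$. For every $b$ and every $0<\eta\le1$ there are a signing $f$ of $b$ and a function $F\in X_S$ such that
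\[
\|F-f\|_2\le\eta\|b\|_2,\qquad \|F\|_\infty\le (m/\eta)^C\,N^{(1-g_r)/2}\,\|b\|_2 .
\]
\end{proposition}

\subsection{Two analytic variables}\label{sec:two}

We use the theorem of Kislyakov and Xu \cite{KX} that the couple $(H^1(\TT^2),H^\infty(\TT^2))$ is $K$-closed in $(L^1,L^\infty)$. It states that if $f\in H^1(\TT^2)$ and $f=f_1+f_\infty$ with $f_p\in L^p$, then there is $F\in H^\infty(\TT^2)$ with $\|F\|_\infty\le C\|f_\infty\|_\infty$ and $\|f-F\|_1\le C\|f_1\|_1$.

\begin{proof}[Proof of Proposition \ref{prop:approx} for $r=2$]
Let $S=\{1,2\}$ and $\|b\|_2=1$. By Khintchine's inequality there is a signing with $\|f\|_4^4\le3$. Freezing $(z_3,\dots,z_n)$ on the cells of a fine partition gives $f'\in X_S$ with $\|f-f'\|_\infty\le\eta/2$, so that $\|f'\|_4\le2$. On each cell apply the theorem to $\bar z_1\bar z_2f'$, cut at height $\lambda$, and multiply the result by $z_1z_2$. We obtain $F\in X_S$ with
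\[
\|F\|_\infty\le C\lambda,\qquad \|F-f'\|_1\le C\int_{|f'|>\lambda}|f'|\le C\lambda^{-3}.
\]
It follows that
\[
\|F-f'\|_2^2\le C\lambda\|F-f'\|_1+C\int_{|f'|>\lambda}|f'|^2\le C\lambda^{-2}.
\]
Since $g_2=1$, it suffices to take $\lambda=C/\eta$.
\end{proof}

\subsection{The blocks of a random polynomial}

Let $2\le r\le n$ and $V:=\{0,\dots,N-1\}^r$. A \emph{box} is a product of $r$ intervals in $V$. It is \emph{dyadic} if all these intervals are dyadic, possibly of different lengths. The letters $Q$ and $B$ always denote dyadic boxes. Every point of $V$ lies in $(m+1)^r$ dyadic boxes, and every box is a disjoint union of at most $(2m)^r$ of them.

To a frequency $k$ we attach the point $s(k):=(\lfloor\log_2k_j\rfloor)_{j\le r}$ of $V$. For $U\subset V$ put
\begin{equation}\label{eq:mu}
\mu(U):=\sum_{s(k)\in U}b_k^2,\qquad f_U:=\sum_{s(k)\in U}\eps_kb_kz^k,
\end{equation}
and let $d_t:=f_{\{s:\,s_r=t\}}$.

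\begin{lemma}\label{lem:random}
If $\|b\|_2\le1$, there is a signing such that $\sum_t\|d_t\|_4^2\le7$ and
\begin{equation}\label{eq:random}
\sum_Q\frac{|f_Q(z)|^2}{\mu(Q)+1/N}\lesssim N\qquad\text{for all }z\in\TT^n.
\end{equation}
\end{lemma}

\begin{proof}
We use Talagrand's inequality \cite[Theorem 4.7]{LT} in the following form. If $Z=\sum\eps_kx_k$ is a Rademacher sum in a Hilbert space and $\|\sum c_kx_k\|\le\sigma\|c\|_2$ for all $c$, then
\[
\mathbb P\big(\|Z\|>(2\,\mathbb E\|Z\|^2)^{1/2}+u\big)\le4e^{-u^2/8\sigma^2},\qquad u>0 .
\]
Take $Z(z)=\big((\mu(Q)+1/N)^{-1/2}f_Q(z)\big)_Q$. Then
\[
\mathbb E\|Z(z)\|^2\le N\sum_Q\mu(Q)\le(m+1)^rN.
\]
The Cauchy--Schwarz inequality in each $Q$ shows that we may take $\sigma^2=(m+1)^r$. By Bernstein's inequality there is a grid of at most $e^{CN}$ points of $\TT^n$, independent of the signs, on which $\|Z(z)\|$ reaches half of its maximum. A union bound with $u=C\sigma\sqrt N$ gives \eqref{eq:random} with probability at least $3/4$.

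Also $\mathbb E\sum_t\|d_t\|_4^2\le\sqrt3$ by Khintchine's inequality, so this sum is at most $7$ with probability at least $3/4$.
\end{proof}

The term $Q=V$ of \eqref{eq:random} is the Salem--Zygmund bound, up to a power of $m$. The other terms say that when $|f(z)|$ is close to $\sqrt N$, this value is shared among the boxes roughly in proportion to their mass. This is the information that we exploit.

\section{Explicit constructions of analytic cut-offs}\label{sec:explicit}

\subsection{Admissible polynomials}\label{sec:adm}

We now regard the blocks as free complex variables $Y=(Y_s)_{s\in V}$, and we write $Y(U):=\sum_{s\in U}Y_s$. Let $\mu$ be a positive measure on $V$ with $\mu(V)\le1$. Let $0<\nu\le1$ satisfy $\nu^{r-1}\ge1/N$, and put
\begin{equation}\label{eq:theta}
\theta_q:=\nu^{r-q}\quad(0\le q\le r-1),\qquad \theta_r:=\nu .
\end{equation}
Thus $1/N\le\theta_1\le\dots\le\theta_r$. Throughout this section we assume that $\mu$ is \emph{$\nu$-spread}, which means that
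\begin{equation}\label{eq:spread}
\mu(\{s:s_q=t\})\le\theta_q\qquad\text{for all $t$ and all }1\le q\le r.
\end{equation}
All estimates in sections \ref{sec:adm}--\ref{sec:conj} are asserted for $Y$ in the ellipsoid
\[
\cE:=\Big\{Y\in\CC^V:\ \sum_Q\frac{|Y(Q)|^2}{\mu(Q)+1/N}\le1\Big\}.
\]
We only use the consequence
\begin{equation}\label{eq:light}
\sum_{Q:\ \mu(Q)\le\lambda}|Y(Q)|^2\le2\lambda,\qquad \lambda\ge1/N .
\end{equation}
For $U\subset V$ define
\[
a(U):=\sum_{Q\subset U}|Y(Q)|^2,\qquad Y^*(U):=\max\{|Y(R)|:\ R\subset U\text{ a box}\}.
\]
Then $a(U)\le2$ and $Y^*(U)\lesssim a(U)^{1/2}$.

A monomial in the $Y_s$ and $\overline{Y_s}$ is \emph{$q$-admissible} if, for each of its factors $\overline{Y_s}$ and each $j\le q$, it has a factor $Y_{s'}$ with $s'_j>s_j$. When we return to the torus, such monomials will be analytic in $z_1,\dots,z_q$. Let $\cP_q(U)$ be the linear span of the \emph{nonconstant} $q$-admissible monomials in the variables indexed by $U$. This space is closed under products. If $q\ge1$, each of its monomials has at least one unconjugated factor.

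For a dyadic box $B$ put
\[
\lambda_q(B):=\max\{\nu\mu(B),\,\theta_q\}.
\]
We shall prove the following statement for $q=0,\dots,r-1$.

\begin{itemize}
\item[$(\mathrm G_q)$] For every $B$ there is $G_B\in\cP_q(B)$, of degree at most $N^C$, such that
\[
\big|G_B-\overline{Y(B)}\big|^2\lesssim\lambda_q(B).
\]
\end{itemize}

Statement $(\mathrm G_0)$ holds with $G_B=\overline{Y(B)}$. The passage from $q-1$ to $q$ has three steps: approximate conjugates give approximate squares, squares give cut-offs, and cut-offs give the next conjugates.

\subsection{From conjugates to squares}

\begin{lemma}\label{lem:square}
Let $1\le q\le r-1$ and assume $(\mathrm G_{q-1})$. Fix $B$ and put $\lambda=\lambda_q(B)$. There are polynomials $H_Q\in\cP_q(Q)$, $Q\subset B$, of degree at most $N^C$, such that for every $U\subset B$
\begin{equation}\label{eq:square}
\Re\sum_{Q\subset U}H_Q\ge\tfrac12a(U)-m^{C_0}\lambda,
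\qquad
\sum_{Q\subset U}|H_Q|\lesssim a(U)+\lambda ,
\end{equation}
where $C_0\ge1$ depends only on $n$.
\end{lemma}

\begin{proof}
Call $Q\subset B$ light if $\mu(Q)\le\lambda$, and heavy otherwise. By \eqref{eq:spread}, the $q$-th side of a heavy box has length at least $2$. Halving this side gives a lower half $Q^-$ and an upper half $Q^+$. Define recursively
\[
H_Q:=\begin{cases}0,&Q\text{ light},\\ H_{Q^-}+H_{Q^+}+2\,Y(Q^+)\,G_{Q^-},&Q\text{ heavy}.\end{cases}
\]
The polynomial $G_{Q^-}$ belongs to $\cP_{q-1}(Q^-)$, and each point of $Q^+$ exceeds each point of $Q^-$ in direction $q$. Hence $H_Q\in\cP_q(Q)$.

For heavy $Q$ put $u_Q:=G_{Q^-}-\overline{Y(Q^-)}$. Since $\theta_{q-1}=\nu\theta_q\le\nu\mu(Q)$, we have $\lambda_{q-1}(Q^-)\le\nu\mu(Q)$. Therefore
\begin{equation}\label{eq:u}
\sum_{Q\text{ heavy}}|u_Q|^2\lesssim\nu\sum_{Q\subset B}\mu(Q)\lesssim\nu\mu(B)\le\lambda .
\end{equation}
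The error $e_Q:=\Re H_Q-|Y(Q)|^2$ equals $-|Y(Q)|^2$ if $Q$ is light. If $Q$ is heavy, then
\[
e_Q=e_{Q^-}+e_{Q^+}+2\Re\big(Y(Q^+)u_Q\big).
\]
When this recursion is unfolded, a given box occurs in the expansions of at most $m+1$ boxes. By \eqref{eq:light}, \eqref{eq:u} and the Cauchy--Schwarz inequality,
\[
\sum_{Q\subset U}|e_Q|\le(m+1)\Big(2\lambda+2\sum_{Q\subset U\text{ heavy}}|Y(Q^+)||u_Q|\Big)\lesssim\lambda+\sqrt{a(U)\lambda}.
\]
This gives the first inequality in \eqref{eq:square}. In the same way,
\[
\sum_{Q\subset U}|H_Q|\le2(m+1)\sum_{Q\subset U\text{ heavy}}|Y(Q^+)|\big(|Y(Q^-)|+|u_Q|\big)\lesssim a(U)+\lambda.\qedhere
\]
\end{proof}

\subsection{From squares to cut-offs}

We next exponentiate partial sums of the $H_Q$. Damping by the exponential of an accumulated analytic sum is the device in Jones's solution of the $\bar\partial$ equation \cite{Jon}.

A \emph{sweep} of $B$ in direction $i$ is the sequence $\emptyset=U_0\subset U_1\subset\dots\subset U_p=B$ obtained by adding the nonempty slices $B\cap\{s_i=\text{const}\}$ one at a time, in increasing or in decreasing order. Note that $p\le N$.

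\begin{lemma}\label{lem:cut}
Let $1\le q\le r-1$ and assume $(\mathrm G_{q-1})$. Fix $B$, put $\lambda=\lambda_q(B)$, and let $(U_t)$ be a sweep of $B$ in a direction $i$ with $\theta_i\le\lambda$. Let $1/N\le\tau\le1$. There are polynomials $\psi_0=1,\psi_1,\dots,\psi_{p-1}$, of degree at most $N^C$, such that
\begin{equation}\label{eq:cut1}
1-\psi_t\in\cP_q(U_t),\qquad|\psi_t|\le1+3\tau,\qquad 0\le t<p.
\end{equation}
Moreover, with $\psi_p:=0$ and $\pi_t:=\psi_{t-1}-\psi_t$,
\begin{equation}\label{eq:cut2}
\sum_{t=1}^p|\pi_t|\lesssim1,\qquad\sum_{t=1}^p|\pi_t|\,Y^*(U_t)\lesssim\sqrt{\lambda/\tau}.
\end{equation}
\end{lemma}

\begin{proof}
With the polynomials of Lemma \ref{lem:square}, put
\[
\Lambda:=m^{C_0}\lambda/\tau,\qquad T_t:=\Lambda^{-1}\sum_{Q\subset U_t}H_Q,\qquad x_t:=a(U_t)/\Lambda .
\]
We first prove the estimates for $\phi_t:=e^{-T_t}$, $t<p$, and $\phi_p:=0$. The sequence $x_t$ is nondecreasing, and \eqref{eq:square} gives
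\begin{equation}\label{eq:decay}
|\phi_t|\le e^{\tau-x_t/2}.
\end{equation}

Fix $Y\in\cE$. For $l=0,1,\dots$ consider the interval of indices
\[
J_l:=\{1\le t\le p:\ l\le x_{t-1}<l+1\}.
\]
For $t\in J_l$, both $|\phi_{t-1}|$ and $|\phi_t|$ are at most $e^{1-l/2}$. If $t$ is not the last element of $J_l$, then $t<p$, $x_t<l+1$, and
\[
|\phi_{t-1}-\phi_t|\le e^{1-l/2}|T_t-T_{t-1}|.
\]
By the second inequality in \eqref{eq:square}, the sum of $|T_t-T_{t-1}|$ over these $t$ is $\lesssim l+1$. For the last element of $J_l$ we use the trivial bound $2e^{1-l/2}$. Hence
\begin{equation}\label{eq:group}
\sum_{t\in J_l}|\phi_{t-1}-\phi_t|\lesssim(l+1)e^{-l/2}.
\end{equation}
A box in $U_t$ is the union of a box in $U_{t-1}$ and a box in one slice, either of which may be empty. The slice has mass at most $\theta_i\le\lambda$. So \eqref{eq:light} gives
\[
Y^*(U_t)\lesssim a(U_{t-1})^{1/2}+\lambda^{1/2}\lesssim\sqrt{(l+1)\Lambda},\qquad t\in J_l .
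\]
Together with \eqref{eq:group}, summation over $l$ proves \eqref{eq:cut2} for the $\phi_t$.

Finally, $|T_t|\le N^C$ on $\cE$, by \eqref{eq:square} and $\lambda\ge1/N$. We may therefore take for $\psi_t$ a Taylor polynomial of $e^{-T_t}$, of order $N^{C}$ in $T_t$, such that $|\psi_t-\phi_t|\le N^{-2}$. Then \eqref{eq:cut1} follows from \eqref{eq:decay} and from $T_t\in\cP_q(U_t)$. The sums in \eqref{eq:cut2} change by an amount $\lesssim1/N\le\sqrt\lambda$.
\end{proof}

We attach to the sweep the \emph{weight}
\begin{equation}\label{eq:weight}
\Psi(s):=\sum_{t=1}^p\pi_t\mathbf 1_{U_t}(s),\qquad s\in B.
\end{equation}
If $s\in U_{t+1}\setminus U_t$, then $\Psi(s)=\psi_t$. So the weight of $s$ depends only on the slices swept strictly before $s$.

\subsection{From cut-offs to conjugates}\label{sec:conj}

\begin{lemma}\label{lem:conj}
Statement $(\mathrm G_q)$ holds for $0\le q\le r-1$.
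\end{lemma}

\begin{proof}
Let $q\ge1$, assume $(\mathrm G_{q-1})$, and fix $B$. For each $i\le q$ we have $\theta_i\le\lambda_q(B)$. Apply Lemma \ref{lem:cut} with $\tau=1$ to the \emph{decreasing} sweep $(U^i_t)$ of $B$ in direction $i$. Let $\pi_t^i$ and $\Psi^i$ be the resulting differences and weight, and define
\[
G_B:=\sum_{s\in B}\overline{Y_s}\,\prod_{i=1}^q\big(1-\Psi^i(s)\big).
\]
The factor $1-\Psi^i(s)$ belongs to $\cP_q(\{s'\in B:s'_i>s_i\})$. Each of its monomials therefore contains some $Y_{s'}$ with $s_i'>s_i$. This shows that $G_B\in\cP_q(B)$.

Expanding the product and using \eqref{eq:weight}, we find
\[
G_B-\overline{Y(B)}=\sum_{\emptyset\ne I\subset\{1,\dots,q\}}(-1)^{|I|}\sum_{(t_i)_{i\in I}}\Big(\prod_{i\in I}\pi^i_{t_i}\Big)\,\overline{Y\Big(\bigcap_{i\in I}U^i_{t_i}\Big)} .
\]
For each $I$ fix $i_0\in I$. The intersection is a box contained in $U^{i_0}_{t_{i_0}}$. We use the second inequality in \eqref{eq:cut2} for $i_0$ and the first one for the other indices. This gives $|G_B-\overline{Y(B)}|\lesssim\lambda_q(B)^{1/2}$. The induction has fewer than $n$ steps, so all degrees remain at most $N^C$.
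\end{proof}

\subsection{A construction for spread data}

We return to the torus.

\begin{lemma}\label{lem:spread}
Let $S=\{1,\dots,r\}$, $\|b\|_2\le1$ and $0<\eta\le1$. Let $0<\nu\le1$ with $\nu^{r-1}\ge1/N$, and assume that the measure $\mu$ in \eqref{eq:mu} is $\nu$-spread. Then there are a signing $f$ and $F\in X_S$ with
\[
\|F-f\|_2\le\eta,\qquad\|F\|_\infty\le(m/\eta)^C\sqrt{N\nu}.
\]
\end{lemma}

\begin{proof}
Let $D=N^C$ bound the degrees in Lemma \ref{lem:cut}. Choose an integer $3\le\ell\le Cm$ with $2^{\ell-2}>D$. Split $b$ into $\ell^r$ parts according to the residue of $s(k)$ modulo $\ell$. Each part is again $\nu$-spread. We show that for each part and each $0<\tau\le1$ there are a signing $f$ and $F\in X_S$ with
\begin{equation}\label{eq:part}
\|F-f\|_2\le C\tau^{1/4},\qquad\|F\|_\infty\lesssim\sqrt{N\nu/\tau}.
\end{equation}
The lemma follows by adding the parts, with $\tau=(\eta/m)^C$.

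So assume that $b$ is one of these parts, and take the signing of Lemma \ref{lem:random}. If $\tau<1/N$, then $\tau<\nu$ and $F=f$ satisfies \eqref{eq:part}. Let now $\tau\ge1/N$. By \eqref{eq:random} there is $0<M\lesssim\sqrt N$ such that
\[
Y(z):=\big(f_{\{s\}}(z)/M\big)_{s\in V}\in\cE\qquad\text{for all }z\in\TT^n .
\]
We have $\lambda_{r-1}(V)=\nu=\theta_r$. By Lemma \ref{lem:conj} we may apply Lemma \ref{lem:cut} with $q=r-1$, $B=V$ and the \emph{increasing} sweep $U_t=\{s:s_r<t\}$. Write $\psi_t(z)$ for $\psi_t(Y(z))$, and set
\[
F:=\sum_{t=0}^{N-1}d_t\,\psi_t=\sum_{t=1}^N\pi_t\,f_{U_t}.
\]
The bound on $\|F\|_\infty$ in \eqref{eq:part} follows from \eqref{eq:cut2}.

We next locate the spectrum. Fix $t$ with $d_t\ne0$. Consider a monomial of $1-\psi_t$ in which no block $f_{\{s\}}$ is identically zero, and let $k$ be one of its frequencies. For $j\le r-1$, let $\sigma$ be the largest value of $s_j$ among its unconjugated factors. By admissibility and the residue condition, the conjugated factors have $s_j\le\sigma-\ell$. Hence
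\[
k_j\ge2^\sigma-D\,2^{\sigma-\ell+1}>0 .
\]
All factors have $s_r\le t-\ell$, so $|k_r|\le D\,2^{t-\ell+1}<2^{t-1}$. It follows that $\psi_t$ has mean $1$ on $\TT^n$, and that the spectrum of $d_t(1-\psi_t)$ lies in
\[
\{k:\ k_1,\dots,k_{r-1}\ge1,\ \ 2^{t-1}<k_r<2^{t+2}\}.
\]
Thus $F\in X_S$. Since $\ell\ge3$, the functions $d_t(1-\psi_t)$ are pairwise orthogonal.

By \eqref{eq:cut1} we have $\|1-\psi_t\|_\infty\le5$ and $\|1-\psi_t\|_2^2=\|\psi_t\|_2^2-1\le15\tau$. Therefore
\[
\|F-f\|_2^2=\sum_t\|d_t(1-\psi_t)\|_2^2\le\sum_t\|d_t\|_4^2\,\|1-\psi_t\|_4^2\le C\tau^{1/2},
\]
which completes the proof of \eqref{eq:part}.
\end{proof}

\section{Constructions for general data}\label{sec:general}

\subsection{A splitting by marginals}\label{sec:split}

We sort the frequencies by comparing the masses of the layers that pass through them. A disjoint splitting by comparison of two marginals was used in \cite[\S3.1]{CDT} to construct bounded solutions of $\operatorname{div}u=f$.

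\begin{proof}[Proof of Proposition \ref{prop:approx}]
The case $r=2$ was treated in section \ref{sec:two}. Let $r\ge3$, assume the result for all smaller sets with at least two elements, and normalize $\|b\|_2=1$. Put
\[
\nu:=N^{-g_r},\qquad e_1:=1,\qquad e_i:=i-1\quad(2\le i\le r).
\]
Since $(r-1)g_r\le1$, we have $\nu^{r-1}\ge1/N$.

For $j\in S$, let $M_j(k)$ be the mass of the layer in direction $j$ that contains $k$. For each $k$ enumerate $S$ as $j_1,\dots,j_r$ so that
\[
M_{j_1}(k)\ge M_{j_2}(k)\ge\dots\ge M_{j_r}(k),
\]
breaking ties by a fixed rule. We divide the frequencies into at most $C$ classes of two kinds. It suffices to treat the restriction of $b$ to each class, with error $C\eta$ and with the asserted bound on $\|F\|_\infty$. We then add the results and replace $\eta$ by $\eta/C$.

\smallskip
\emph{Spread classes.} Consider the $k$ such that $M_{j_i}(k)\le\nu^{e_i}$ for all $i$, and group them by the enumeration $(j_1,\dots,j_r)$. In one such class, rename direction $j_i$ as direction $q=r+1-i$. Then $\nu^{e_i}=\theta_q$ in the notation \eqref{eq:theta}. Every layer in direction $q$ that meets the class has mass at most $\theta_q$. So Lemma \ref{lem:spread} applies, and it gives the bound $(m/\eta)^CN^{(1-g_r)/2}$.

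\smallskip
\emph{Concentrated classes.} For every other $k$, let $i$ be the first index with $M_{j_i}(k)>\nu^{e_i}$. Put
\[
h:=\min\{i,r-2\},\qquad J:=\{j_1,\dots,j_h\},
\]
and group these $k$ by the pair $(i,J)$. In one such class $M_j(k)>\nu^{e_i}$ for all $j\in J$. Each direction has at most $\nu^{-e_i}$ layers of such mass. The class is therefore covered by at most $\nu^{-he_i}$ disjoint cells
\[
\{k:\ 2^{t_j}\le k_j<2^{t_j+1},\ j\in J\}.
\]
Let $b^t$ be the restriction of $b$ to the part of the class in the cell $t=(t_j)_{j\in J}$. Then $\sum_t\|b^t\|_2\le\nu^{-he_i/2}$.

Apply the induction hypothesis to $b^t$ and $S\setminus J$. This gives a signing $f^t$ and a function $F^t\in X_{S\setminus J}$. Fix a smooth function $0\le w\le1$ that equals $1$ on $[1,2]$ and is supported in $(1/2,4)$. Let $W_t$ be the Fourier multiplier with symbol $\prod_{j\in J}w(2^{-t_j}k_j)$. By Poisson summation its norm on $L^\infty$ is at most $C$. Moreover $W_tf^t=f^t$ and $W_tF^t\in X_S$. Put
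\[
F:=\sum_tW_tF^t,\qquad f:=\sum_tf^t .
\]
At each frequency at most $3^h$ of the symbols are nonzero, so
\[
\|F-f\|_2^2\le3^h\sum_t\|F^t-f^t\|_2^2\le3^h\eta^2 .
\]
On the other hand,
\[
\|F\|_\infty\le(m/\eta)^CN^{(1-g_{r-h}+he_ig_r)/2}.
\]
It remains to check that $(1+he_i)g_r\le g_{r-h}$, that is,
\begin{equation}\label{eq:num}
(1+he_i)(2^{r-h-1}-1)\le2^{r-1}-1 .
\end{equation}
We use that $x(x-1)+2\le2^x$ for every integer $x\ge1$. If $i\le r-2$, then $h=i$ and $1+ie_i\le2^i$, which gives \eqref{eq:num}. If $i\ge r-1$, then $h=r-2$, and the left side of \eqref{eq:num} is at most $1+(r-2)(r-1)\le2^{r-1}-1$.
\end{proof}

\subsection{A hierarchical construction of exact majorants}

The following iteration is that of de Leeuw, Kahane and Katznelson \cite{dLKK}.

\begin{lemma}\label{lem:iter}
Let $E\subset\ZZ_+^n$, and let $\|\cdot\|$ be a weighted $\ell^2$ norm on $E$. Suppose that for every $b\ge0$ of finite norm and every $0<\eta\le1$ there is $F\in A(\DD^n)$ with
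\[
\big\||\wh F|-b\big\|\le\eta\|b\|,\qquad\|F\|_\infty\le K\eta^{-\gamma}\|b\| .
\]
Then every $b$ on $E$ of finite norm has a majorant with $\|F\|_\infty\le C_\gamma K\|b\|$.
\end{lemma}

\begin{proof}
We may assume $b\ge0$. Put $c_i=1+2^{-i}$, $\eta_i=2^{-2i-4}$ and $\Sigma_{-1}=0$. Given $\Sigma_{i-1}$, $i\ge0$, let
\[
E_i:=\{k\in E:|\wh\Sigma_{i-1}(k)|<c_ib_k\},\qquad b^i:=4b\,\mathbf 1_{E_i}.
\]
Take $F_i$ from the hypothesis for $b^i$ and $\eta_i$, and set $\Sigma_i=\Sigma_{i-1}+F_i$. Let $\rho_i:=\big||\wh F_i|-b^i\big|$. Considering $E_i$ and its complement separately, and using $c_i\le2$, we get
\begin{equation}\label{eq:iter}
|\wh\Sigma_i|\ge c_ib-\rho_i\qquad\text{on }E .
\end{equation}
Hence $\rho_i>2^{-i-1}b$ on $E_{i+1}$, and
\[
\|b^{i+1}\|\le2^{i+3}\|\rho_i\|\le2^{-i-1}\|b^i\|.
\]
It follows that $\|b^i\|\le4\cdot2^{-i(i+1)/2}\|b\|$, so $\sum_i\|F_i\|_\infty\le C_\gamma K\|b\|$. By \eqref{eq:iter}, the sum $F=\sum_iF_i$ is a majorant of $b$.
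\end{proof}

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $\delta_n=1/(2^n-2)$. There is $C=C(n)$ such that for all $d\ge16$
\[
K_n(d)\le C(\log d)^{\frac12-\delta_n}(\log\log d)^C .
\]
Consequently, every $\xi$ that satisfies \eqref{eq:mult} also satisfies
\[
\Big(\sum_{k\in\{0,\dots,d\}^n}|\xi_k|^2\Big)^{1/2}\le C(\log d)^{\frac12-\delta_n}(\log\log d)^C .
\]
\end{theorem}

\begin{proof}
Choose $N=2^m\le C\log d$ with $2^N>d+1$. Translate $|b|$ by $(1,\dots,1)$ and apply Proposition \ref{prop:approx} with $S=\{1,\dots,n\}$, noting that $g_n=2\delta_n$.

Fix a smooth function $0\le v\le1$ on $\mathbb R^n$ that equals $1$ on $[-1,1]^n$ and is supported in $(-2,2)^n$. The multiplier $v(2^{-N}k)$ is uniformly bounded on $L^\infty$, is contractive on $L^2$, fixes $f$, and turns $F$ into a polynomial. After division by $z_1\cdots z_n$, we obtain the hypothesis of Lemma \ref{lem:iter} on $E=\{0,\dots,d\}^n$ with $K\lesssim N^{1/2-\delta_n}$. This proves the first claim.

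For the second, let $b$ be the restriction of $\xi$ to $E$, and let $F$ be a majorant of $b$ given by the first claim. Then \eqref{eq:maj} and \eqref{eq:mult} give $\|b\|_2^2\le\|F\|_\infty$, and the bound follows.
\end{proof}

\begin{theorem}\label{thm:weight}
Let $n\ge2$ and $\alpha>1-\frac1{2^{n-1}-1}$. Every family $b$ on $\ZZ_+^n$ with
\[
\|b\|_{(\alpha)}^2:=\sum_k|b_k|^2\log^\alpha(2+|k|)<\infty
\]
has a majorant $F\in A(\DD^n)$ with $\|F\|_\infty\le C_{n,\alpha}\|b\|_{(\alpha)}$.
\end{theorem}

\begin{proof}
We verify the hypothesis of Lemma \ref{lem:iter}; constants may now depend on $\alpha$. Let $b\ge0$. As before we translate by $(1,\dots,1)$, which changes the weight by a bounded factor.

Put $N_m=2^m$. Let $b^2$ be the restriction of $b$ to $|k|_\infty<2^{N_2}$, and for $m\ge3$ let $b^m$ be its restriction to $2^{N_{m-1}}\le|k|_\infty<2^{N_m}$. Proposition \ref{prop:approx} gives a signing $f^m$ of $b^m$ and an approximant. We apply to the approximant the multiplier
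\[
v(2^{-N_m}k)-v(2^{1-N_{m-1}}k),
\]
omitting the second term when $m=2$, and we call the result $F^m$. This multiplier fixes $f^m$. The supports of the symbols have bounded overlap, and on the $m$-th support the weight is comparable to $N_m^\alpha$. Hence the coefficients of $\sum_m(F^m-f^m)$ have weighted norm at most $C\eta\|b\|_{(\alpha)}$. Since $\alpha>1-g_n$, the Cauchy--Schwarz inequality also gives
\[
\sum_m\|F^m\|_\infty\le\sum_m(m/\eta)^CN_m^{(1-g_n)/2}\|b^m\|_2\le C\eta^{-C}\|b\|_{(\alpha)} .
\]
So $\bar z_1\cdots\bar z_n\sum_mF^m$ belongs to $A(\DD^n)$, and it has the required properties once $\eta$ is replaced by $\eta/C$.
\end{proof}

\begin{remark}
For $\alpha\le1$, the inequality \eqref{eq:maj} in Theorem \ref{thm:weight} cannot be replaced by an equality. Let $b_k=1/(t\log t)$ at $k=(2^t,\dots,2^t)$, $t\ge2$, and $b_k=0$ elsewhere. Then $\|b\|_{(1)}<\infty$, but $b\notin\ell^1$. By Sidon's theorem no bounded $F$ has $|\wh F|=b$.
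\end{remark}

\begin{remark}
We have no reason to believe that $\delta_n$ is optimal for $n\ge3$. Its exponential decay comes from the concentrated classes, in which the functions $W_tF^t$ are added by the triangle inequality. We leave open whether $K_n(d)$ is bounded in $d$ for every $n$, and even whether \eqref{eq:main} holds with a positive $\delta$ independent of $n$.
\end{remark}

\begin{thebibliography}{dLKK}

\bibitem[Bou]{Bou}
J. Bourgain, \emph{Some results on the bidisc algebra}, Ast\'erisque 131 (1985), 279--298.

\bibitem[CDT]{CDT}
A. Cohen, R. DeVore and E. Tadmor, \emph{Construction of bounded solutions of $\operatorname{div}\mathbf u=f$ in critical spaces}, arXiv:2405.12703 (2024).

\bibitem[DMP]{DMP}
A. Defant, M. Masty\l o and A. P\'erez Hern\'andez, \emph{Variants of a multiplier theorem of Kislyakov}, arXiv:2107.10131 (2021).

\bibitem[Jon]{Jon}
P. W. Jones, \emph{$L^\infty$ estimates for the $\bar\partial$ problem in a half-plane}, Acta Math. 150 (1983), 137--152.

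\bibitem[Kah]{Kah}
J.-P. Kahane, \emph{Some Random Series of Functions}, 2nd ed., Cambridge University Press, 1985.

\bibitem[Kis]{Kis}
S. V. Kislyakov, \emph{Fourier coefficients of boundary values of functions that are analytic in the disc and bidisc}, Trudy Mat. Inst. Steklov. 155 (1981), 77--94; English transl., Proc. Steklov Inst. Math. 155 (1983), 75--91.

\bibitem[KX]{KX}
S. V. Kislyakov and Q. Xu, \emph{Real interpolation and singular integrals}, St. Petersburg Math. J. 8 (1997), 593--615.

\bibitem[LT]{LT}
M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem[dLKK]{dLKK}
K. de Leeuw, J.-P. Kahane and Y. Katznelson, \emph{Sur les coefficients de Fourier des fonctions continues}, C. R. Acad. Sci. Paris S\'er. A--B 285 (1977), A1001--A1003.

\bibitem[Naz]{Naz}
F. L. Nazarov, \emph{The Bang solution of the coefficient problem}, Algebra i Analiz 9 (1997), 272--287.

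\end{thebibliography}
\end{document}
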